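# Counter-flow induced clustering: Exact results beyond the matrix product state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two species asymmetric simple exclusion process with impurity activated flips on a ring of $L$ sites. Its clustering transition is known from a grand canonical matrix product solution, which requires the impurities to hop in one direction only. We let them hop in both directions and keep the number of vacancies fixed. Under an explicit bound on the backward rate, we prove that the transition occurs exactly where species 1 reverses its bias. In the clustering phase, all but $O(1)$ vacancies form a single cluster. We obtain the exact law of the interface behind it, and show that its exponentially slow drift can have either sign. At the transition the velocity is of order $1/L$, with an explicit scaling function that is independent of the impurity and flip rates. For the original model, we also find that the region so far identified as free flowing contains a third phase, a moving jam with finite current.

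## I. Introduction

Particles with no mutual attraction can gather into a macroscopic cluster when they are driven against each other in a narrow channel, as pedestrians do in a corridor. One dimensional exclusion processes are the simplest setting in which to ask whether this is a true phase transition. The question needs care. In the Arndt-Heinzel-Rittenberg model [1], a condensation transition seen in simulations was later found to be absent from the exact grand canonical solution [2].

Much of what is known exactly comes from steady states that factorize. If each particle has its own fixed hop rates, the gaps between particles form a zero range process, and vacancies can condense in front of a slow particle [3,4]. Stretches of particles with reversed bias make the current vanish [5]. On the infinite line such systems split into stable clouds, described by Jackson queueing networks [6,7]. A single driven tracer among symmetric particles on a ring is also solvable, and has a velocity of order $1/L$ [8–10]. Factorization is in general lost when particles switch their hop rates, as run-and-tumble particles do.

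Chatterjee and Hayakawa found an exception, the two species asymmetric simple exclusion process with impurity activated flips (2-ASEP-IAF) [11]. In Ref. [12] they identified a free flowing phase and a clustering phase in this model. The phases are separated by the line $q_1=p_1$, where $p_1$ and $q_1$ are the right and left hop rates of species 1. Their matrix product solution relies on unidirectional impurities. It is evaluated in the grand canonical ensemble with a numerically determined fugacity, and the exponents at the transition are fitted.

In this work, we prove the clustering transition at fixed particle numbers, for bidirectional impurities and a larger class of initial configurations. We know of no closed form for the steady state in this case, and we do not need one. Instead, we confine the system between solvable clouds whose velocities can be chosen freely. The ingredients are classical: the monotone coupling of exclusion processes [13], the theory of Jackson networks [14,15], and the link between the two [6,16]. We combine them into a maximum principle that is insensitive to the flips and still gives exact asymptotics. All results are analytical.

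Sections II and III define the model and the initial configurations. Section IV sets up two tools for the steady state. Section V states and derives the main results, and Section VI applies them to the effect of non-ergodicity. Section VII describes the third phase, and Section VIII is a summary. The longer estimates are in Appendices A–C.

## II. Model

Each site of a periodic lattice of $L$ sites holds a particle of species $1$ or $2$, an impurity ($+$), or a vacancy ($0$). The dynamics is

$$
10\underset{q_1}{\overset{p_1}{\rightleftharpoons}}01,\qquad
20\underset{q_2}{\overset{p_2}{\rightleftharpoons}}02,\qquad
{+}0\underset{\delta}{\overset{\epsilon}{\rightleftharpoons}}0{+},\qquad
1{+}\underset{w_{21}}{\overset{w_{12}}{\rightleftharpoons}}2{+}.
\tag{1}
$$

The rates $p_1,p_2,\epsilon,w_{12},w_{21}$ are positive, and $q_1,q_2,\delta\ge0$. The model of Ref. [12] is the case $\delta=0$. We write $r=q_1/p_1$.

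There are $M$ vacancies and $N=L-M$ particles, impurities included. Particles cannot overtake, so we label them $j=1,\dots,N$ from left to right. Their unwrapped positions are $X_j$, with $X_{N+1}=X_1+L$. The gap in front of particle $j$ is $n_j=X_{j+1}-X_j-1$, and $n_0\equiv n_N$. A particle can flip only if the next particle is an impurity and the gap between them is empty.

For a given initial ordering, the gaps and species form a finite irreducible Markov chain. We denote its steady state probabilities and averages by $P$ and $\langle\cdot\rangle$. All particles have the same mean velocity $v$, and the total current is $vN/L$.

## III. Initial configuration

We consider the cyclic orderings

$$
\underbrace{+\ \cdots\ +}_{\text{tail: }1,\dots,K}\quad
\underbrace{1\ 1\ \cdots\ 1}_{\text{block: }K+1,\dots,K+B}\quad
\underbrace{s}_{\text{leader: }N=K+B+1},
\tag{2}
$$

with the vacancies placed anywhere.

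- The *tail* begins and ends with an impurity. Otherwise it is any sequence of $1$, $2$ and $+$ with at most $\ell$ particles between successive impurities. We call its last particle, $j=K$, the *pivot*.
- The *block* consists of $B$ non-flipping particles of species 1.
- The *leader* has species $s\in\{1,2\}$. It can flip when $n_N=0$, which we call *contact*.

We take $L\to\infty$ at fixed $\ell$, with $M/L\to\rho_0>0$, $B/L\to\rho_B>0$, and $K/L$ tending to a positive limit. The main initial configuration of Ref. [12] has an alternating tail. It corresponds to $\ell=1$ and $\rho_B=\bar\rho$, the density of non-flipping particles.

Let $p_{\min},p_{\max}$ be the smaller and larger of $p_1,p_2$, and define $q_{\min},q_{\max}$ likewise. We assume throughout that

$$
\kappa:=\frac{\delta}{\epsilon}\,\alpha^{\ell}<1,\qquad
\alpha:=\max\left\{1,\frac{q_{\max}}{p_{\min}}\right\}.
\tag{3}
$$

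This says that the tail is biased to the right, whatever its species are. It is automatic for $\delta=0$. For the rates $p_1=0.4$, $p_2=1$, $q_2=0.5$ used in Ref. [12], with $\ell=1$ and $q_1\le0.5$, it allows every $\delta<0.8\,\epsilon$.

Below, $L$ is always sufficiently large. The positive constants $c$ and $C$ may change from line to line, but do not depend on $L$ or on running indices.

## IV. Steady state

### A. Flux relations

Let $u_j=P(n_j>0)$, and let $p(j),q(j)$ be the current hop rates of particle $j$. For every $j$,

$$
v=\langle p(j)\,\mathbf 1_{n_j>0}\rangle-\langle q(j)\,\mathbf 1_{n_{j-1}>0}\rangle .
\tag{4}
$$

In the block this reads $p_1u_j-q_1u_{j-1}=v$. Hence, for $0\le k\le B$,

$$
u_{K+k}=r^ku_K+v\,g_k,\qquad g_k:=\frac{1+r+\dots+r^{k-1}}{p_1}.
\tag{5}
$$

In the tail, Eq. (4) does not close, but it gives inequalities. Define the *slow rates* $(a_j,b_j)$ as $(\epsilon,\delta)$ for an impurity and $(p_{\min},q_{\max})$ for any other particle. Put

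$$
\theta_j=\prod_{i=1}^{j}\frac{b_i}{a_i},\qquad
x_j=\sum_{i=1}^{j}\frac1{a_i}\prod_{k=i+1}^{j}\frac{b_k}{a_k}.
\tag{6}
$$

Define $\theta_j',x_j'$ in the same way, with $(p_{\max},q_{\min})$ in place of $(p_{\min},q_{\max})$. Equation (4) gives $a_ju_j\le v+b_ju_{j-1}$, and the opposite inequality for the primed rates. Iterating from $u_0=u_N$, we get

$$
v\,x_j'+\theta_j'u_N\le u_j\le v\,x_j+\theta_ju_N,\qquad 1\le j\le K.
\tag{7}
$$

An impurity and the particles that follow it, up to the next impurity, contribute at most a factor $\kappa$ to the products in Eq. (6). A product over $d$ consecutive particles is thus at most $\alpha^\ell\kappa^{\lfloor d/(\ell+1)\rfloor}$. Since particles $1$ and $K$ are impurities,

$$
\theta_j\le\kappa^{\lceil j/(\ell+1)\rceil},\qquad x_j\le C,\qquad 1/\epsilon\le x_K'\le x_K.
\tag{8}
$$

### B. Comparison clouds

A *cloud* is an exclusion process $Y_i<\dots<Y_k$ on the infinite line, in which particle $j$ has fixed right and left rates $(a_j,b_j)$. Its gaps $m_j=Y_{j+1}-Y_j-1$ form an open Jackson network. We use the following classical result [6,14,15]. Suppose that

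$$
a_jy_j-b_jy_{j-1}=V\quad(i\le j\le k),\qquad y_{i-1}=y_k=1,
\tag{9}
$$

with $0<y_j<1$ for $i\le j<k$. Then the cloud has a steady state with independent gaps, $P(m_j\ge n)=y_j^n$, and mean velocity $V$. In this state the left hops of $Y_k$, which are exits from the network, form a Poisson process (Ref. [15], Sec. 2.4).

Clouds are always taken in this steady state, and we write $|Y|=\sum_jm_j$. Unless stated otherwise, they carry the slow rates in the tail and the rates $(p_1,q_1)$ in the block. For a cloud starting at $i=1$, Eq. (9) then gives

$$
y_j=\theta_j+Vx_j\ \ \text{(tail)},\qquad y_{K+k}=r^ky_K+Vg_k\ \ \text{(block)}.
\tag{10}
$$

We select $V$ by tuning the rates of an end particle.

Two elementary estimates will be used repeatedly.

(E1) Suppose the $y_j$ are bounded away from 1. Then $\ln\langle e^{\gamma|Y|}\rangle\le\gamma\langle|Y|\rangle+C\gamma^2\sum_jy_j$ for small $|\gamma|$. Deviations of $|Y|$ of order $L$ from its mean therefore have probability at most $Ce^{-cL}$. If also $\sum_jy_j\le C$, then $P(|Y|\ge n)\le Ce^{-cn}$.

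(E2) A stationary chain with total jump rate at most $CL$ visits a set $A$ during $[0,\tau]$ with probability at most $(1+CL\tau)P(A)$. This holds because the flux into $A$ equals the flux out of it.

We couple $X$ and $Y$ as follows. Each label $j$ has a right and a left Poisson clock, of a fixed rate $\Lambda$ larger than all hop rates. Each ring carries a mark uniform on $[0,\Lambda]$. Each of $X_j$ and $Y_j$ attempts the hop if its own rate exceeds the mark. Flips use separate clocks. Let

$$
d_j=X_j-Y_j,\qquad D_-=\min_{i\le j\le k}d_j,\qquad D_+=\max_{i\le j\le k}d_j .
$$

A ring of label $j$ changes only $d_j$, and by at most one. It can lower $D_-$ only if $d_j=D_-$, and raise $D_+$ only if $d_j=D_+$.

**Maximum principle.** *A ring of label $j$ with $p(j)\ge a_j$ and $q(j)\le b_j$ can lower $D_-$ only if $j=k$ and $n_k=0$. A ring with $p(j)\le a_j$ and $q(j)\ge b_j$ can raise $D_+$ only if $j=i$ and $Y_i$ hops left.*

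To prove the first statement, let $d_j=D_-$ decrease. Suppose $Y_j$ hops right and $X_j$ does not. Then $X_j$ was blocked, so $n_j=0$. For $j<k$ this gives $d_{j+1}-d_j=n_j-m_j<0$, which contradicts minimality. Suppose instead that $X_j$ hops left and $Y_j$ does not. Then $Y_j$ was blocked, so $j>i$ and $m_{j-1}=0<n_{j-1}$. This gives $d_{j-1}<d_j$, again a contradiction. The second statement is the mirror image.

All the $d_j$ lie within $M+|Y|$ of each other. At fixed $L$ and for $t\to\infty$, we therefore have

$$
\langle D_\pm(t)-D_\pm(0)\rangle=(v-V)\,t+O(1).
\tag{11}
$$

Finally, a cloud with labels $1,\dots,N$ satisfies

$$
d_N-d_1=M-|Y|\qquad\text{at contact}.
\tag{12}
$$

## V. Clustering transition: analytical results

We first state the main findings. They hold for all orderings (2) and all rates that obey Eq. (3).

**(i) Finite current.** For fixed $q_1<p_1$, we have $v\ge c$.

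**(ii) Vanishing current.** For fixed $q_1>p_1$,

$$
|v|\le Ce^{-cL},\qquad \sum_{j=1}^Nu_j\le C.
\tag{13}
$$

The sum is the mean number of vacancy clusters.

**(iii) A single cluster.** Fix $q_1>p_1$ and $q_2<p_2$. Then, for all $k\ge0$,

$$
P(s=2)\le Ce^{-c\sqrt L},\qquad P(n_N\le M-k)\le Ce^{-ck}+Ce^{-c\sqrt L}.
\tag{14}
$$

The gaps $n_{N-1},n_{N-2},\dots$ behind the leader converge jointly to independent variables with

$$
P(n_{N-k}\ge n)=(p_1/q_1)^{kn}.
\tag{15}
$$

If $\theta_Kr^B\to0$, the cluster drifts to the right, and

$$
\frac{1+o(1)}{x_K+(q_1-p_1)^{-1}}\le v\,r^{B+1}\le\frac{1+o(1)}{x_K'+(q_1-p_1)^{-1}}.
\tag{16}
$$

By Eq. (8), this case covers all $q_1$ close enough to $p_1$. If instead $\theta_K'r^B\to\infty$, the cluster drifts to the left. This occurs when $\delta,q_2>0$ and $B/K$ is large enough. For $\delta=0$ we have $\theta_K=0$ and $x_K=x_K'=1/\epsilon$, so that

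$$
v=\frac{\epsilon\,(q_1-p_1)}{\epsilon+q_1-p_1}\left(\frac{p_1}{q_1}\right)^{B+1}[1+o(1)].
\tag{17}
$$

**(iv) Scaling at the transition.** Fix $q_2<p_2$, and let Eq. (3) hold at $q_1=p_1$. Let $q_1\to p_1$ as $L\to\infty$, with $B(q_1-p_1)/p_1\to\lambda$, and put $\mu=\rho_0/\rho_B$. If $\lambda$ is finite, then $Bv/p_1\to\Phi$, where $\Phi$ is the unique solution in $0<\Phi<\lambda/(e^\lambda-1)$ of

$$
\frac{\lambda-\ln\left[1-\Phi\,(e^\lambda-1)/\lambda\right]}{\Phi+\lambda}=1+\mu .
\tag{18}
$$

The expressions are extended by continuity to $\lambda=0$ and $\Phi=-\lambda$. If $\lambda=-\infty$, then

$$
\frac{v}{p_1-q_1}\to\frac{\rho_0}{\rho_0+\rho_B}.
\tag{19}
$$

Equations (15), (18) and (19) do not involve $\epsilon$, $\delta$, the flip rates, the rates of species 2, or the arrangement of the tail.

### A. Finite current

Let $q_1<p_1$. Take the cloud (10) with labels $1,\dots,N$, and give its leader the rates $(a_N,b_N)=(V+q_{\max}y_{N-1},\,q_{\max})$. Since $g_k\le1/(p_1-q_1)$, we have $y_j\le\theta_j+CV$ in the tail and $y_j\le\theta_K+CV$ in the block. By Eq. (8), a small constant $V>0$ ensures that

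$$
y_j\le(1+\kappa)/2,\qquad a_N\le p_{\min},\qquad \langle|Y|\rangle\le M/2 .
$$

The maximum principle now applies to every label. Thus $D_-$ can decrease only at contact, with $d_N\le d_1$. By Eq. (12), this requires $|Y|\ge M$. Equation (11) and (E1) give

$$
V-v\le2\Lambda\,P(|Y|\ge M)\le Ce^{-cL},
$$

which proves (i).

### B. Vanishing current, density and spatial correlation

Let $q_1>p_1$. Equation (5) at $k=B$ gives $v\le1/g_B$. Equations (7) and (8), with $u_K\ge0$, give $v\ge-\epsilon\theta_K$. Both bounds are exponentially small in $L$. Using Eq. (7) in the tail, and solving Eq. (4) backwards in the block, we find

$$
u_j\le\theta_j+C|v|\quad(j\le K),\qquad
u_{N-1-k}=r^{-k}(u_{N-1}-vg_k)\le r^{-k}+C|v|\quad(0\le k\le B).
\tag{20}
$$

Summing over all gaps proves (ii).

Two approximate formulas of Ref. [12] now follow with error bounds. The probability that $n$ given consecutive sites are vacant obeys

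$$
0\le\frac ML-\langle\underbrace{0\cdots0}_{n}\rangle=\frac1L\sum_j\langle\min(n_j,n-1)\rangle\le\frac{Cn}{L}.
\tag{21}
$$

The $n$-point correlation $\langle0\cdots0\rangle-\rho_0^n$ therefore tends to $\rho_0-\rho_0^n$.

Next, the flips of each flipping particle $j$ balance in the steady state. It thus has species 1 and an empty gap with probability $(1-u_j)w_{21}/(w_{12}+w_{21})$. By Eq. (13), the mean fraction of species 1 among a positive density of flipping particles is $w_{21}/(w_{12}+w_{21})+O(1/L)$.

### C. Cluster formation

We now assume $q_2<p_2$ as well. Count the vacancies by

$$
T=\sum_{j=1}^{K-1}n_j,\qquad S=\sum_{j=K}^{N-2}n_j,\qquad \Xi=S+n_{N-1},
$$

so that $M=T+\Xi+n_N$. We first show that

$$
P(T\ge k)+P(S\ge k)\le Ce^{-ck}.
\tag{22}
$$

The pivot hops at the total mean rate $\beta=\epsilon u_K+\delta u_{K-1}>0$. Equations (4) and (20) give $|v|\le\beta\le Ce^{-cL}$. We use clouds that are exponentially slow, yet much faster than the pivot.

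*The tail.* Take the cloud with labels $1,\dots,K$, and give its pivot the rates $(V,0)$ with $V=\sqrt\beta$. Its parameters $y_j=\theta_j+Vx_j$ are bounded away from 1 and have a bounded sum. By the maximum principle, $D_-$ can decrease only if $X_K$ hops, or if $Y_K$ hops while $d_K=D_-$. Equation (11) gives

$$
(V-v)\,t+O(1)\le\beta t+V\int_0^tP\big(d_K(t')=D_-(t')\big)\,dt'.
$$

The long time average of the integrand is thus at least $1-2\sqrt\beta$. In particular, there is a time at which

$$
P(d_K\ne D_-)\le3\sqrt\beta .
\tag{23}
$$

If $d_K=D_-$, then $d_1\ge d_K$, which means $T\le|Y|$. Both systems are stationary, so (E1) gives $P(T\ge k)\le Ce^{-ck}+3\sqrt\beta$. The last term can be absorbed in the first, because only $k\le L$ matters.

*The block.* Take the cloud with labels $K,\dots,N-1$, and give its pivot the rates $(0,\sqrt\beta)$. Its velocity is $-\sqrt\beta$, and $y_{N-1-k}=r^{-k}(1+\sqrt\beta\,g_k)$ for $1\le k\le B$. These parameters are again bounded away from 1, with a bounded sum. Now $D_+$ can increase only if $X_K$ hops, or if $Y_K$ hops while $d_K=D_+$. The same averaging gives a time at which $P(d_K\ne D_+)\le3\sqrt\beta$. If $d_K=D_+$, then $S\le|Y|$. This completes the proof of Eq. (22).

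Almost all vacancies therefore lie in the two gaps next to the leader. A leader of species 2 runs forward to the impurity, where it flips. A leader of species 1 runs back to the block, where it cannot flip. Appendix A makes this precise and proves Eq. (14).

*The interface.* Regard $\omega=(n_{N-1},n_{N-2},\dots,n_K,0,0,\dots)$ as a point of the countable set of finitely supported sequences. Its laws are tight, since Eq. (14) controls its sum and Eq. (20) controls its support.

Compare it with the chain of gaps in a semi-infinite row of species 1 particles whose front particle is free. For each fixed $\omega$, the two balance equations differ by terms of size at most $C[P(s=2)+P(n_N=0)+\beta]$, which tend to zero. Every limit law therefore solves the balance equations of the semi-infinite chain.

That chain is irreducible. It is non-explosive, because vacancies enter it at a bounded rate. It obeys detailed balance with the summable weights $\prod_kr^{-k\omega_k}$, which form the known blocking measure [13]. Its stationary law is unique, and Eq. (15) follows.

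*The velocity.* Equation (15) gives $u_{N-1}\to1/r$. Since $v\to0$, Eq. (5) becomes

$$
r^{B+1}\left[u_K+\frac{v}{q_1-p_1}\right]\to1 .
$$

Inserting Eq. (7) gives Eq. (16) when $\theta_Kr^B\to0$. Finally, $v\ge0$ implies $1\ge r^Bu_K\ge r^B\theta_K'u_N$, and $u_N\to1$. Hence $v<0$ when $\theta_K'r^B\to\infty$. This proves (iii).

### D. Scaling at the transition

Define $z_L\in(0,1/g_B)$ by

$$
F(z_L)=M,\qquad F(z):=\sum_{k=1}^{B}\frac{zg_k}{1-zg_k}.
\tag{24}
$$

We first evaluate $z_L$, and then show that $v/z_L\to1$.

For $0<t\le1$, the ratio $g_{\lfloor tB\rfloor}/g_B$ tends to $\varphi(t)=(e^{\lambda t}-1)/(e^\lambda-1)$, with $\varphi\equiv1$ if $\lambda=-\infty$. For each $0\le\zeta<1$, dominated convergence gives

$$
\frac{F(\zeta/g_B)}{B}\to\int_0^1\frac{\zeta\varphi(t)}{1-\zeta\varphi(t)}\,dt .
$$

The limit increases strictly from $0$ to $\infty$ on $0\le\zeta<1$. Thus $z_Lg_B$ tends to the unique $\zeta\in(0,1)$ at which the integral equals $\mu$.

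For $\lambda=-\infty$, we have $\zeta=\mu/(1+\mu)$ and $(p_1-q_1)g_B\to1$. This is Eq. (19) for $z_L$. For finite $\lambda$, we have $Bz_L/p_1\to\Phi=\zeta\lambda/(e^\lambda-1)$. The substitution $u=\zeta\varphi(t)$, for which $du=(\Phi+\lambda u)\,dt$, gives

$$
1+\mu=\int_0^\zeta\frac{du}{(1-u)(\Phi+\lambda u)}=\frac{\lambda-\ln(1-\zeta)}{\Phi+\lambda},
$$

which is Eq. (18). In both cases $z_L\to0$, $z_L\ge c/L$, and $r^k\le C$ for $k\le B$.

For the upper bound on $v$, fix $\nu>0$ with $(1+\nu)\zeta<1$, and put $V=(1+\nu)z_L$. Take the cloud with labels $K,\dots,N$, with pivot rates $(\epsilon,0)$ and leader rates $(V+q_1y_{N-1},\,q_1)$. Its parameters $y_{K+k}=r^kV/\epsilon+Vg_k$ are bounded away from 1. Since $F$ is convex and $F(0)=0$,

$$
\langle|Y|\rangle\ge F(V)\ge(1+\nu)M .
$$

The particle $Y_K$ never hops left. So $D_+$ can increase only at a ring of the leader with $d_N\ge d_K$, which requires $|Y|\le M$. Equation (11) and (E1) give

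$$
v\le(1+\nu)z_L+Ce^{-cL}.
$$

Appendix B proves the matching bound $v\ge(1-\nu)z_L-C/L^2$. As $\nu$ is arbitrary, $v/z_L\to1$, and (iv) follows.

At $q_1=p_1$, the result reads

$$
v=\frac{p_1\Phi}{\rho_BL}\,[1+o(1)],\qquad \Phi=1-e^{-(1+\mu)\Phi},\quad\Phi>0 .
$$

The same transcendental equation governs a totally asymmetric tracer among symmetric particles [9,10]. The whole tail therefore acts as one such tracer, even when $\delta>0$.

In Ref. [12] the fugacity, which is identified there with the velocity, was fitted at the transition by $L^{-0.76}$. The asymptotic exponent is $-1$. Equation (5) also shows that $\sum_ju_j\ge cL$ throughout the regime of (iv). The current vanishes there, but the number of vacancy clusters is still extensive.

## VI. Effect of non-ergodicity on clustering

Reference [12] defines a rearrangement parameter $\eta$ by moving a fraction $\eta$ of the non-flipping particles from the block into the tail, one per interval between impurities. For $\eta<1$, this is an ordering (2) with $\ell=2$ and $\rho_B=(1-\eta)\bar\rho$.

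By (i) and (ii), the transition lies at $q_1=p_1$ for every $\eta<1$. The dependence of the onset of clustering on such $\eta$ is thus a finite size effect. It is described by Eq. (18), with

$$
\lambda=(1-\eta)\bar\rho L\,\frac{q_1-p_1}{p_1},\qquad \mu=\frac{\rho_0}{(1-\eta)\bar\rho}.
$$

For $\eta=1$ there is no block. Section V A used $q_1<p_1$ only inside the block, so it gives $v\ge c$ for every $q_1$ allowed by Eq. (3). The transition therefore disappears exactly at $\eta=1$.

## VII. Analysis of the case $\delta=0$: a third phase

A finite current does not exclude a macroscopic vacancy cluster. We show this in the original model, with $\delta=0$, an alternating tail and impurity density $\rho_+$. We fix $q_1<p_1$, allow any $q_2\ge0$, and write

$$
\Delta_s=p_s-q_s,\qquad \psi_s(\xi)=(1+q_s\xi)/p_s .
$$

Put $\xi_j=1/\epsilon$ for an impurity, and $\xi_j=\psi_s(\xi_{j-1})$ for a particle of species $s$. In gap variables, the matrix product state of Refs. [11,12] is

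$$
P=\frac1{Z_M}\prod_{j\ \mathrm{flipping}}\pi_{s_j}\ \prod_{j=1}^N\xi_j^{\,n_j},\qquad \sum_jn_j=M,
\tag{25}
$$

where $s_j$ is the species of particle $j$, $\pi_1=w_{21}$ and $\pi_2=w_{12}$. This can be checked directly. At fixed species, the product is stationary under hopping because $p(j)\xi_j-q(j)\xi_{j-1}=1$ for all $j$ [3]. A flip changes only $\xi_j$ and occurs at $n_j=0$, so it obeys detailed balance. The velocity is $v=\epsilon u_1=Z_{M-1}/Z_M$.

Along the block, $\xi_j$ moves monotonically from $1/\epsilon$ towards $1/\Delta_1$. All gaps $j<N$ thus have $\xi_j\le\sigma:=\max\{1/\epsilon,\,1/\Delta_1,\,\psi_2(1/\epsilon)\}$. At fugacity $z<1/\sigma$, they hold the limiting vacancy density

$$
\mathcal R(z)=\frac{\rho_+z}{\epsilon-z}+\frac{\bar\rho\,z}{\Delta_1-z}
+\rho_+z\frac{d}{dz}\ln\sum_{s=1,2}\frac{\pi_s}{1-z\psi_s(1/\epsilon)} .
\tag{26}
$$

This function increases from $0$ to $\infty$. Let $z_*$ solve $\mathcal R(z_*)=\rho_0$.

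The last gap is different. For a leader of species 2,

$$
\xi_N\to\psi_2(1/\Delta_1)=\frac1{z_c},\qquad z_c:=\frac{p_2\Delta_1}{\Delta_1+q_2}.
$$

This value exceeds $1/\Delta_1$ exactly when $\Delta_2<\Delta_1$. It exceeds $\psi_2(1/\epsilon)$ exactly when $q_2>0$ and $\Delta_1<\epsilon$. Hence $z_c<1/\sigma$ if and only if

$$
q_2>0\qquad\text{and}\qquad p_2-q_2<p_1-q_1<\epsilon .
\tag{27}
$$

Appendix C establishes the following two cases.

*Free flowing phase.* Suppose that Eq. (27) fails, or that it holds with $\rho_0<\mathcal R(z_c)$. Then $v\to z_*$. With probability tending to one, no gap exceeds $C\ln L$.

*Moving jam phase.* Suppose that Eq. (27) holds with $\rho_0>\mathcal R(z_c)$. Then

$$
v\to\frac{p_2(p_1-q_1)}{p_1-q_1+q_2},\qquad P(s=2)\to1,\qquad \frac{n_N}{L}\to\rho_0-\mathcal R(z_c)\ \text{ in probability}.
\tag{28}
$$

In the moving jam, a macroscopic vacancy cluster coexists with a finite velocity that does not depend on the densities. The mechanism is the Bose-Einstein condensation of Refs. [3,4], except that the slow particle is selected by the flips. The leader locks into species 2, whereas in the clustering phase it locks into species 1.

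Since $\mathcal R(z_c)$ is linear in $\rho_+$ and $\bar\rho$, every sufficiently dilute system obeying Eq. (27) is in this phase. This includes systems with $q_2<p_2$, which have no counter-flow at all.

It also includes points on the run-and-tumble line $q_1-p_1=p_2-q_2$ of Ref. [12]. For example, take $p_1=0.4$, $q_1=0.35$, $p_2=1$, $q_2=1.05$ and $\epsilon=0.1$. Then $z_c=1/22$ and $\mathcal R(z_c)<10\bar\rho+2\rho_+$ for all flip rates. The densities $\bar\rho=0.02$, $\rho_+=0.15$, $\rho_0=0.68$ therefore give a moving jam.

## VIII. Summary

We have shown that counter-flow induced clustering in the 2-ASEP-IAF does not depend on its matrix product solution. For bidirectional impurities obeying Eq. (3), the current is finite for $q_1<p_1$ and exponentially small for $q_1>p_1$. When species 2 is biased to the right, a single gap holds all but $O(1)$ vacancies in the clustering phase. The interface behind it and the scaling function at the transition are then exact, and independent of the details of the tail. The transition point is the same for all rearrangements $\eta<1$. The original model has three phases: free flowing, moving jam and clustering.

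Some questions remain open. For $\delta>0$ we have only bracketed the prefactor in Eq. (16), and we have not located the moving jam. When Eq. (3) fails, the direction in which the tail carries vacancies can depend on the flip rates. It would be interesting to know whether the cluster then dissolves at large $q_1$.

## Appendix A: Locking of the leader

Here we derive Eq. (14) from Eq. (22).

*Step 1: the leader is rarely midway.* Let $f_k=P(s=1,\Xi=k)$ and $h=\lfloor M/2\rfloor$. Only hops of the leader and the pivot change $\Xi$. The flux into the set $\{s=1,\ \Xi\le k\}$ includes left hops of the leader from $\Xi=k+1$, and these are blocked only if $S=k+1$. The flux out of it comes from right hops of the leader, from flips, and from hops of the pivot. Equating the two fluxes gives

$$
q_1f_{k+1}\le p_1f_k+q_1P(S>k)+w_{12}P(n_N=0,\ \Xi\le k)+\beta .
\tag{A1}
$$

For $k\le h$, the event in the third term forces $T\ge M-h\ge k$. Hence $f_{k+1}\le f_k/r+Ce^{-ck}$ in this range, and $f_h\le Ce^{-cL}$.

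*Step 2: contact is rare.* Couple $X$ to the tail cloud of Section V C. Take as time origin a time at which Eq. (23) holds. Put $\tau=L^2$ and $R=\lceil\sqrt L\rceil$. Let $W(t)$, with $W(0)=0$, be the free random walk with rates $(p_1,q_1)$ driven by the leader's clocks. We define three events.

- $\mathcal A$ is the event that $|Y(t)|\le R$ throughout $[0,\tau]$. By (E1) and (E2), $P(\mathcal A^c)\le Ce^{-c\sqrt L}$.
- $\mathcal B$ is the event that $d_K\ne D_-$ at time 0, or that one of the following occurs during $[0,\tau]$: $X_K$ hops, $Y_K$ hops, $S\ge h$, or $(s,\Xi)=(1,h)$. By Eqs. (22) and (23), Step 1 and (E2), $P(\mathcal B)\le Ce^{-cL}$.
- $\mathcal G$ is the event that, during $[0,1]$, the leader's flip clock is silent and $W$ makes exactly $R+1$ steps, all to the left, and that afterwards $W(t)\le W(1)$ for all $t\ge1$ and $W(\tau)\le-M$.

The walk $W$ has negative drift, and it never rises above its starting point with probability $1-1/r$. Therefore $P(\mathcal G)\ge c\,q_1^{R+1}/(R+1)!\ge e^{-CR\ln R}$.

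Let $\mathcal H$ be the event that $s=1$ and $n_N=0$ at time 0. We claim that

$$
\mathcal H\cap\mathcal A\cap\mathcal G\subset\mathcal B .
\tag{A2}
$$

Suppose that $\mathcal H$, $\mathcal A$ and $\mathcal G$ occur, but $\mathcal B$ does not. Neither pivot moves, so $D_-$ cannot decrease and $d_K=D_-$ throughout $[0,\tau]$. Thus $T(t)\le|Y(t)|\le R$, and in particular $\Xi(0)\ge M-R>h$.

We check, ring by ring, that $s=1$ and $\Xi(t)=\Xi(0)+W(t)$ until $\Xi$ reaches $h$. Left hops are not blocked, because $n_{N-1}=\Xi-S>0$. During $[0,1]$ there is no flip and no attempt to hop right. For $t\ge1$,

$$
n_N=M-T-\Xi\ge M-R-[\Xi(0)-R-1]\ge1,
$$

so the leader can neither flip nor be blocked on the right. Since $W(\tau)\le-M$, the state $(s,\Xi)=(1,h)$ is reached by time $\tau$. This contradicts the absence of $\mathcal B$, and proves Eq. (A2).

The cloud uses only the clocks of the tail. Hence $\mathcal G$ is independent of $\mathcal H\cap\mathcal A$, and

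$$
P(\mathcal H)\le P(\mathcal A^c)+\frac{P(\mathcal B)}{P(\mathcal G)}\le Ce^{-c\sqrt L}.
$$

The balance of flips, $w_{21}P(s=2,n_N=0)=w_{12}P(\mathcal H)$, then gives

$$
P(n_N=0)\le Ce^{-c\sqrt L}.
\tag{A3}
$$

*Step 3: the leader has species 1.* The average of $\Xi\,\mathbf 1_{s=2}$ is constant in time. Bounding its rate of change from below, we obtain

$$
0\ge p_2P(s=2,n_N>0)-q_2P(s=2)-w_{21}M\,P(n_N=0)-\beta .
$$

Since $p_2>q_2$, Eq. (A3) yields $P(s=2)\le Ce^{-c\sqrt L}$. Inserting Eq. (A3) into Eq. (A1) gives $f_k\le Ce^{-ck}+Ce^{-c\sqrt L}$ for all $k\le M$. Together with $M-n_N=T+\Xi$ and Eq. (22), these bounds prove Eq. (14).

## Appendix B: Lower bound on the velocity at the transition

Fix $0<\nu<1$ and put $V=(1-\nu)z_L$. Take the cloud (10) with labels $1,\dots,N$ and leader rates $(a_N,b_N)=(V+q_1y_{N-1},\,q_1)$.

By Eq. (8), the tail of this cloud holds $o(L)$ vacancies on average. In the block, $y_{K+k}=Vg_k+o(1)$ uniformly in $k$. In particular, $y_{N-1}\to(1-\nu)\zeta<1$, so that $a_N\le p_1$. Convexity of $F$ gives

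$$
\langle|Y|\rangle=F(V)+o(L)\le(1-\nu)M+o(L).
$$

In this appendix, put $R=\lfloor\nu M/2\rfloor$ and $\tau=L^3$. Let $W_2$ be the free random walk with rates $(p_2,q_2)$ driven by the leader's clocks, and let $U=W_2-Y_N$. With probability at least $1-Ce^{-cL}$, both of the following hold:

$$
|Y(t)|\le M-R\quad\text{for all }t\le\tau,
\tag{B1}
$$

$$
U(t)-U(t')>-R\quad\text{for all }t'\le t\le\tau .
\tag{B2}
$$

Equation (B1) follows from (E1) and (E2).

For Eq. (B2), recall that the right hops and the left hops of $Y_N$ are each Poisson processes. So $U$ is a signed sum of four Poisson processes, and its drift is $p_2-q_2-V\ge4c_0$ for some constant $c_0>0$. On an interval of length $l$, each process deviates from its mean by more than $c_0l+R/10$ with probability at most $2e^{-cR}$, by the Chernoff bound. We take a union bound over the four processes and the $O(\tau^2)$ intervals with integer endpoints, so no independence is needed. Since each process is monotone, arbitrary endpoints change the deviations only by a constant. This gives Eq. (B2).

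Now translate the cloud so that $D_-(0)=R$. We claim that Eqs. (B1) and (B2) imply $D_-\ge0$ throughout $[0,\tau]$.

Suppose not, and let $t$ be the first time at which $D_-$ becomes negative. By the maximum principle, $d_N$ then jumps from $0$ to $-1$, and just before the jump either $n_N=0$ or $s=2$. At any moment of contact before $t$, Eqs. (12) and (B1) give $d_N\ge R$. Hence $n_N>0$ and $s=2$ just before $t$.

Let $t'$ be the time at which the last contact ended, or $0$ if there was none. Then $d_N(t')\ge R-1$. Between $t'$ and $t$ the leader cannot flip, so it has species 2 throughout, and none of its right hops is blocked. Therefore

$$
U(t)-U(t')\le d_N(t)-d_N(t')\le-R,
$$

which contradicts Eq. (B2).

With probability at least $1-Ce^{-cL}$ we thus have $d_1(\tau)\ge0$, while always $d_1(0)\le R+|Y(0)|$. On the exceptional event, $|d_1(\tau)-d_1(0)|$ is at most the number of rings of label 1. By the Cauchy-Schwarz inequality, this event contributes at most $C\tau e^{-cL}$ to the mean. Hence

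$$
(v-V)\,\tau=\langle d_1(\tau)-d_1(0)\rangle\ge-CL,
$$

that is, $v\ge(1-\nu)z_L-C/L^2$.

## Appendix C: Canonical partition function for $\delta=0$

*Free flowing phase.* Here $z_*<z_c$. Multiply the weights in Eq. (25) by $z^{\sum_jn_j}$ and drop the constraint, so that the gaps become independent. Choose $z$ so that their sum $\Sigma$ has mean $M$. Then $z\to z_*$, and all the $z\xi_j$ are bounded away from 1.

The gaps have uniformly exponential tails, and the variance of $\Sigma$ is of order $L$. So $\Sigma$ obeys the central limit theorem. The geometric gaps in front of the impurities bound the modulus of its characteristic function by $e^{-cLt^2}$ for $|t|\le\pi$. Fourier inversion and dominated convergence then show that $P(\Sigma=M)$ and $P(\Sigma=M-1)$ are both asymptotic to $(2\pi\,\mathrm{Var}\,\Sigma)^{-1/2}$. Hence

$$
v=z\,\frac{P(\Sigma=M-1)}{P(\Sigma=M)}\to z_* .
$$

Conditioned on $\Sigma=M$, some gap exceeds $k$ with probability at most $CL^{3/2}e^{-ck}$. This gives the logarithmic bound on the largest gap.

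*Moving jam phase.* Here $z_c<z_*$. Take $z=1/\psi_2(\xi_{N-1})$, which tends to $z_c$. Make the gaps $j<N$ independent with this fugacity, and let $\Sigma'$ be their sum. By Chebyshev's inequality, $\Sigma'/L\to\mathcal R(z_c)<\rho_0$ in probability.

The canonical state is obtained by setting $n_N=M-\Sigma'$ and reweighting with

$$
H_M=\mathbf 1_{\Sigma'\le M}\left[\pi_2+\pi_1\big(z\psi_1(\xi_{N-1})\big)^{M-\Sigma'}\right],
$$

where the two terms correspond to $s=2$ and $s=1$. Since $z\psi_1(\xi_{N-1})\to z_c/\Delta_1<1$, the weight $H_M$ is bounded and tends to $\pi_2$ in probability. The same holds for $H_{M-1}$. It follows that

$$
v=z\,\frac{\langle H_{M-1}\rangle}{\langle H_M\rangle}\to z_c,
$$

that $P(s=2)\to1$, and that $n_N/L\to\rho_0-\mathcal R(z_c)$ in probability. This is Eq. (28).

## References

[1] P. F. Arndt, T. Heinzel, and V. Rittenberg, J. Phys. A **31**, L45 (1998).

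[2] N. Rajewsky, T. Sasamoto, and E. R. Speer, Physica A **279**, 123 (2000).

[3] M. R. Evans, Europhys. Lett. **36**, 13 (1996).

[4] J. Krug and P. A. Ferrari, J. Phys. A **29**, L465 (1996).

[5] R. Juhász, L. Santen, and F. Iglói, *Partially asymmetric exclusion models with quenched disorder*, arXiv:cond-mat/0404575.

[6] V. Malyshev, M. Menshikov, S. Popov, and A. Wade, *Dynamics of finite inhomogeneous particle systems with exclusion interaction*, arXiv:2205.14990.

[7] M. Menshikov, S. Popov, and A. Wade, *Dynamics for exclusion processes with random environments of particle jump rates*, arXiv:2610.03206.

[8] J. Cividini, D. Mukamel, and H. A. Posch, *Driven tracers in narrow channels*, arXiv:1609.07890.

[9] A. Ayyer, *A simple symmetric exclusion process driven by an asymmetric tracer particle*, arXiv:2001.02425.

[10] I. Lobaskin and M. R. Evans, *Driven tracers in a one-dimensional periodic hard-core lattice gas*, arXiv:2002.02841.

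[11] A. K. Chatterjee and H. Hayakawa, *Multi species asymmetric simple exclusion process with impurity activated flips*, arXiv:2205.03082.

[12] A. K. Chatterjee and H. Hayakawa, *Counter-flow induced clustering: Exact results*, arXiv:2208.03297.

[13] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. VIII.

[14] J. R. Jackson, Oper. Res. **5**, 518 (1957).

[15] F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979).

[16] C. Kipnis, Ann. Probab. **14**, 397 (1986).
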